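\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\np}{\ensuremath{\mathrm{NP}}}
\newcommand{\er}{\ensuremath{\exists\mathbb R}}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\tp}{^{\mathrm T}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ds}{ds}

\title{The Complexity of Divisibility via Triangular Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bausch and Cubitt that it is \np-hard to
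recognise squares of stochastic matrices, of nonnegative matrices, and of
completely positive trace-preserving maps. The proof is a reduction from
\textsc{3sat} based on one identity for block triangular matrices. It uses small
integers and no perturbation argument. It gives \np-completeness when the root is
required to have polynomial bit length, as the original argument for containment in \np\
implicitly assumes. Without that assumption, the same identity shows that all
three problems are complete for the existential theory of the reals, so that they
lie in \np\ if and only if $\np=\er$.
\end{abstract}

\section{Introduction and Overview}\label{sec:intro}
Suppose that a random process is observed once a year. Could the observations have
come from a Markov chain that moves every six months? If $P$ is the yearly
transition matrix, this asks for a stochastic matrix $Q$ with $Q^2=P$. The
question is the \emph{divisibility problem}, and it can equally be asked about
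entrywise nonnegative matrices, or about the completely positive trace-preserving
(CPTP) maps that describe quantum processes.

Bausch and Cubitt \cite{BC} showed that these questions are computationally hard.
Our purpose is to give a proof whose central construction fits on a page and can be
checked by hand. Throughout, inputs are rational, and roots may have arbitrary real
entries. For CPTP maps this applies to the real and imaginary parts.

\begin{theorem}\label{th:stoch}
It is \np-hard to decide whether a stochastic matrix is the square of a stochastic
matrix.
\end{theorem}

\begin{theorem}\label{th:cptp}
It is \np-hard to decide whether a CPTP map is the square of a CPTP map.
\end{theorem}

Both come from the construction that proves the next statement.

\begin{theorem}\label{th:nonneg}
It is \np-hard to decide whether a nonnegative matrix is the square of a
nonnegative matrix.
\end{theorem}

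In \cite{BC} the three problems are stated to be \np-\emph{complete}. Containment
in \np\ is argued there by taking the root as a witness, which presupposes that the
root can be written with polynomially many bits. The next two theorems settle the
status of this half of the statement. We say that a $d\times d$ matrix has
\emph{simple square spectrum} if it has $d$ distinct eigenvalues, each the square
of a nonzero rational.

\begin{theorem}\label{th:complete}
Each of the three problems is \np-complete in both of the following forms.
\begin{enumerate}
\item[(a)] The input is arbitrary, and the root must be rational, with bit length
at most a bound given in unary.
\item[(b)] The root is arbitrary, and the input has simple square spectrum. In the
CPTP case, the input is the channel $\emb P$ of Definition~\ref{def:emb} for a
stochastic matrix $P$ with simple square spectrum.
\end{enumerate}
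\end{theorem}

\begin{theorem}\label{th:real}
With no restriction on input or root, each of the three problems is complete for
the class \er\ of the existential theory of the reals. Each is therefore
\np-complete if and only if $\np=\er$.
\end{theorem}

We thus prove hardness in full, and containment in \np\ in the form that the
argument of \cite{BC} supports. We do not prove unrestricted containment in \np.
By Theorem~\ref{th:real}, that assertion is equivalent to $\np=\er$, which is open
and generally believed to be false. The separate results of \cite{BC} on
probability distributions are not treated here.

The paper has two parts. Section~\ref{sec:main} proves
Theorems~\ref{th:stoch}--\ref{th:complete} from the \np-hardness of \textsc{3sat}
and elementary linear algebra. Section~\ref{sec:real} proves
Theorem~\ref{th:real}, and is not needed for the first part.

\section{CPTP and Stochastic Matrix Divisibility}\label{sec:main}
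\subsection{Introduction}
Roots of stochastic matrices appear in Kingman's work on the embedding problem
\cite{Kingman}. Higham and Lin \cite{HL} study when they exist, and Tam and Huang
\cite{TH} treat nonnegative roots. Over the Boolean semiring, where only the zero
pattern matters, Kutz \cite{Kutz} proved that finding roots is \np-hard. For
stochastic matrices, Cubitt, Eisert and Wolf \cite{CEW} proved hardness of the
embedding problem by storing truth values in the branches of a matrix logarithm.
Bausch and Cubitt \cite{BC} carried this idea over to square roots. Theirs is the
only earlier proof of Theorems~\ref{th:stoch}--\ref{th:nonneg} that we know of.

Their construction places the clauses in diagonal blocks of a dense matrix. It
must then orthogonalise the vectors that describe the formula, add two masks to
neutralise all the other entries, and perturb away a large kernel. A further tensor
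construction makes the result stochastic, and the precision of these steps has to
be controlled.

We keep the idea of \cite{CEW,BC} that a branch stores a truth value, but use a
block \emph{triangular} matrix. The variables lie on the diagonal, where the
spectrum and all the branches can be read off. The clauses lie in the upper right
corner, where they do not affect the spectrum. The remaining entries are
nonnegative by inspection, and a single absorbing state makes the matrix
stochastic. None of the steps listed above is then needed.

\subsection{Preliminaries}
We write $I$ for the identity, $e_i$ for the standard basis vectors and $\one$ for
the all-ones column. A matrix $Q$ is \emph{stochastic} if $Q\ge0$ entrywise and
$Q\one=\one$. A linear map on $\mathbb C^{d\times d}$ is \emph{CPTP} if it has the
form $\rho\mapsto\sum_a K_a\rho K_a^*$ with $\sum_aK_a^*K_a=I$. At most $d^2$
operators $K_a$ are needed, and a trace-preserving map $\mathcal A$ is CPTP
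exactly when its Choi matrix $\sum_{i,j}e_ie_j\tp\otimes\mathcal A(e_ie_j\tp)$ is
positive semidefinite \cite{Choi}.

A \emph{root} of $M$ is an $R$ with $R^2=M$. Every root commutes with $M$. The
following consequence is standard in the theory of matrix functions
(cf.\ \cite{Higham}).

\begin{lemma}\label{lem:tri}
Let $M\in\R^{d\times d}$ be block upper triangular, and suppose that no two
diagonal blocks share an eigenvalue. Then every root of $M$ is block upper
triangular and is determined by its diagonal blocks, which are roots of those
of $M$.
\end{lemma}
\begin{proof}
Let $\chi_j$ be the characteristic polynomial of the $j$th block, let
$W_j=\ker\chi_j(M)$, and let $F_j$ be the span of the coordinates in the first $j$
blocks. The $\chi_j$ are pairwise coprime, so $\R^d=\bigoplus_jW_j$ and
$\dim W_j=\deg\chi_j$. The Cayley--Hamilton theorem on $F_j$ and a dimension count
give $F_j=W_1\oplus\dots\oplus W_j$. A root $R$ commutes with $M$, so it preserves
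each $W_j$, and hence each $F_j$. The isomorphism $W_j\to F_j/F_{j-1}$ does not
depend on $R$, and identifies $R|_{W_j}$ with the $j$th diagonal block of $R$.
\end{proof}

\subsection{Computational Questions}
\begin{definition}[\textsc{Nonnegative}, \textsc{Stochastic} and \textsc{CPTP
Divisibility}]\leavevmode
\begin{description}
\item[Instance.] A rational nonnegative matrix, stochastic matrix or CPTP map,
respectively.
\item[Question.] Does it have a root of the same kind?
\end{description}
\end{definition}

The chain of reductions is
\[
\textsc{3sat}\xrightarrow{\ \S\ref{sec:sat}\ }\textsc{Nonnegative}
\xrightarrow{\ \S\ref{sec:stoch}\ }\textsc{Stochastic}
\xrightarrow{\ \S\ref{sec:cptp}\ }\textsc{CPTP},
\]
where each step is applied to the instances produced by the previous one. We work
from right to left, and assemble the steps in Section~\ref{sec:complete}.

\subsection{Reduction of Stochastic to CPTP Divisibility}\label{sec:cptp}
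We use the usual embedding of classical channels into quantum ones, as does
\cite{BC}.

\begin{definition}\label{def:emb}
For a stochastic matrix $P$, let
$(\emb P)(\rho):=\sum_{i,j}\rho_{ii}P_{ij}\,e_je_j\tp$.
\end{definition}

This map is CPTP, with operators $\sqrt{P_{ij}}\,e_je_i\tp$. Its roots need not be
of the form $\emb Q$, but for invertible $P$ this does no harm.

\begin{lemma}\label{lem:cptp}
An invertible stochastic matrix $P$ has a stochastic root if and only if $\emb P$
has a CPTP root.
\end{lemma}
\begin{proof}
If $Q$ is a stochastic root of $P$, then $(\emb Q)^2=\emb(Q^2)=\emb P$.
Conversely, a CPTP root $\mathcal A$ commutes with $\emb P$ and so preserves its
image. Since $P$ is invertible, this image is the space of all diagonal matrices.
Hence $\mathcal A(e_ie_i\tp)=\sum_jQ_{ij}e_je_j\tp$ for some matrix $Q$. Positivity
and trace preservation make $Q$ stochastic, and $\mathcal A^2=\emb P$ gives
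$Q^2=P$.
\end{proof}

\subsection{Reduction of Nonnegative to Stochastic Divisibility}\label{sec:stoch}
We rescale, and apply the standard device of sending the missing probability to an
absorbing state. For a square matrix $A$, put
\[
\ext A:=\begin{pmatrix}A&\one-A\one\\0&1\end{pmatrix}.
\]
Then $\ext A\cdot\ext B=\ext(AB)$.

\begin{lemma}\label{lem:stoch}
Let $L>0$, and let $M\ge0$ have all row sums less than $L^2$. Then
$P:=\ext(M/L^2)$ is stochastic. If $M$ has a nonnegative root with row sums at
most $L$, then $P$ has a stochastic root. If $P$ has a stochastic root, then $M$
has a nonnegative root.
\end{lemma}
\begin{proof}
The first claim is immediate. For the second, a root $R$ as stated gives the
stochastic root $\ext(R/L)$. For the third, $M/L^2$ has spectral radius less than
$1$, so by Lemma~\ref{lem:tri} a stochastic root of $P$ is block triangular. Its
upper left block, multiplied by $L$, is a nonnegative root of $M$.
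\end{proof}

\subsection{Reduction of 3SAT to Nonnegative Divisibility}\label{sec:sat}
\begin{theorem}\label{th:sat}
From a \textsc{3sat} formula with $n$ variables and $m$ clauses, one can compute in
polynomial time a nonnegative integer matrix $M$ of order $d=1+2n+m$, with simple
square spectrum, such that the following hold.
\begin{enumerate}
\item[(i)] Each truth assignment $s$ gives an integer root $R_s$ of $M$, with
entries of modulus at most $3d$. This root is nonnegative if and only if $s$
satisfies the formula.
\item[(ii)] Every real root of $M$ whose entries all exceed $-1$ is $R_s$ for a
satisfying assignment $s$.
\end{enumerate}
\end{theorem}

The proof rests on the following identity. Fix row vectors $u\in\R^{2n}$ and
$b\in\R^m$, a matrix $V\in\R^{2n\times m}$, and $C=\diag(c_1,\dots,c_m)$. For
$D\in\R^{2n\times2n}$, define
\begin{equation}\label{eq:R}
R(D):=\begin{pmatrix}
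1&uD-u&uDV-b\\
0&D&DV-VC\\
0&0&C
\end{pmatrix}.
\end{equation}
We call the row $uDV-b$ the \emph{corner} of $R(D)$.

\begin{lemma}\label{lem:square}
The matrix $R(D)^2$ depends on $D$ only through $D^2$. Explicitly,
\[
R(D)^2=\begin{pmatrix}
1&uD^2-u&uD^2V+uVC-b-bC\\
0&D^2&D^2V-VC^2\\
0&0&C^2
\end{pmatrix}.
\]
\end{lemma}
\begin{proof}
Multiply out. The upper right block is
\[
(uDV-b)+(uD-u)(DV-VC)+(uDV-b)C,
\]
in which the terms $uDV$ and $uDVC$ cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sat}]
\emph{Construction.} We represent \textsc{true} and \textsc{false} by
\[
T=\begin{pmatrix}2&1\\1&2\end{pmatrix}\quad\text{and}\quad
F=\begin{pmatrix}1&2\\2&1\end{pmatrix},\qquad
T^2=F^2=\begin{pmatrix}5&4\\4&5\end{pmatrix}.
\]
The common square has eigenvalues $1$ and $9$, so it has exactly four roots, namely
$\pm T$ and $\pm F$.

Index the middle $2n$ coordinates in \eqref{eq:R} by the literals
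$x_1,\bar x_1,\dots,x_n,\bar x_n$, and the last $m$ by the clauses. Put
$k_i=m+n+i$, and write $k_\ell=k_i$ for $\ell\in\{x_i,\bar x_i\}$. Let
\[
u=(1,0,\dots,1,0),\qquad
V_{\ell j}=\begin{cases}1&\ell\in\text{clause }j,\\0&\text{otherwise},\end{cases}
\qquad
b_j=1+\sum_{\ell\in\text{clause }j}k_\ell,\qquad c_j=j+1.
\]
For an assignment $s$, let $D_s$ be block diagonal, with $i$th block $k_iT$ if
$x_i$ is true and $k_iF$ if it is false. Put $R_s:=R(D_s)$ and $M:=R_s^2$. By
Lemma~\ref{lem:square}, $M$ does not depend on $s$. Its eigenvalues are the squares
of the $d$ numbers
\begin{equation}\label{eq:spec}
1<c_1<\dots<c_m<k_1<\dots<k_n<3k_1<\dots<3k_n,
\end{equation}
so it has simple square spectrum.

\emph{Proof of (i).} The matrix $D_s$ is nonnegative, and its diagonal entries
exceed $1$ and every $c_j$. Hence $u(D_s-I)\ge0$, and each column
$(D_s-c_jI)Ve_j$ of $D_sV-VC$ is nonnegative. Only the corner of $R_s$ can
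therefore contain a negative entry. Now $(uD_s)_\ell$ equals $2k_\ell$ if the
literal $\ell$ is true and $k_\ell$ if it is false, so
\[
(uD_sV-b)_j=-1+\sum_{\substack{\ell\in\text{clause }j\\ \ell\text{ true}}}k_\ell .
\]
This is nonnegative if $s$ satisfies clause $j$, and is $-1$ otherwise. All entries
of $R_s$ have modulus at most $3k_n<3d$.

\emph{Proof of (ii).} By \eqref{eq:spec}, Lemma~\ref{lem:tri} applies to $M$ with
the diagonal blocks $1$, $k_i^2T^2$ and $c_j^2$. The diagonal blocks of a root are
thus $\pm1$, then $\pm k_iT$ or $\pm k_iF$, and then $\pm c_j$. If all entries
exceed $-1$, all these signs are positive. The root then has the same diagonal
blocks as some $R_s$, and so equals $R_s$. Its corner has no entry $-1$, so $s$ is
satisfying.

\emph{Nonnegativity of $M$.} The first column and the last $m$ rows of $R_s$ vanish
off the diagonal. So the $j$th corner entry of $R_s$ contributes only to the $j$th
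corner entry of $M=R_s^2$. All entries of $M$ outside the corner are therefore
nonnegative. The $j$th corner entry is nonnegative too, because we may compute it
from an assignment that satisfies clause $j$.
\end{proof}

\begin{example}
For the formula with the single clause $x_1$, the two assignments give
\[
\begin{pmatrix}1&5&3&2\\0&6&3&4\\0&3&6&3\\0&0&0&2\end{pmatrix}^{\!2}
=\begin{pmatrix}1&2&6&-1\\0&3&6&1\\0&6&3&6\\0&0&0&2\end{pmatrix}^{\!2}
=\begin{pmatrix}1&44&36&35\\0&45&36&41\\0&36&45&36\\0&0&0&4\end{pmatrix}.
\]
The entry $-1$ marks the violated clause.
\end{example}

\subsection{Complete Reduction and Bit Complexity}\label{sec:complete}
\begin{proof}[Proof of Theorems~\ref{th:stoch}, \ref{th:cptp} and \ref{th:nonneg}]
The matrix $M$ of Theorem~\ref{th:sat} has a nonnegative root exactly when the
formula is satisfiable. Put $L=6d^2$. The absolute row sums of every $R_s$ are at
most $L/2$, so the row sums of $M$ are at most $L^2/4$. By Lemma~\ref{lem:stoch},
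$P=\ext(M/L^2)$ has a stochastic root exactly when the formula is satisfiable.
Since $P$ is invertible, Lemma~\ref{lem:cptp} gives the same for CPTP roots of
$\emb P$.
\end{proof}

The entries of $P$ are multiples of $1/(36d^4)$, so all three problems are
\np-hard in the strong sense.

\begin{proof}[Proof of Theorem~\ref{th:complete}]
The reduction above proves hardness in both forms. Indeed, $M$ and $P$ have simple
square spectrum. A satisfiable formula gives the rational roots $R_s$,
$\ext(R_s/L)$ and $\emb\ext(R_s/L)$, whose lengths are bounded by a fixed
polynomial in $d$. An unsatisfiable formula gives no admissible root of any length.

In form (a), a root is a witness. One squares it and checks its signs and, where
required, its row sums. For a CPTP map, one checks trace preservation and tests the
Choi matrix for positive semidefiniteness by symmetric Gaussian elimination.

In form (b), let the input $A$ have eigenvalues $\lambda_1^2,\dots,\lambda_d^2$.
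Rational eigenvalues of a rational matrix have polynomial bit length, and hence so
do the $\lambda_i$. A root preserves the one-dimensional eigenspaces of $A$, so it
has the form
\[
\sum_i\pm\lambda_i\prod_{j\ne i}\frac{A-\lambda_j^2I}{\lambda_i^2-\lambda_j^2}.
\]
Every root is thus rational of polynomial length, and can serve as a witness. The
CPTP case follows from Lemma~\ref{lem:cptp}.
\end{proof}

\subsection{Doubly Stochastic Matrices}
Bausch and Cubitt also state hardness for doubly stochastic matrices. We obtain it
from the margin in Theorem~\ref{th:sat}(ii), using a rank-one correction in the
manner of Brauer \cite{Brauer}.

\begin{corollary}\label{cor:doubly}
It is \np-hard to decide whether a doubly stochastic matrix has a doubly stochastic
root.
\end{corollary}
\begin{proof}
Keep $M$, $d$ and $L$ as above. Put $K=2L$ and $h=d+K$, and let $\Pi$ be the
$h\times h$ matrix with all entries $1/h$. For $A\in\R^{d\times d}$, define the
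$h\times h$ matrices
\[
E_A:=\begin{pmatrix}A&(\one-A\one)\one\tp/K\\0&\one\one\tp/K\end{pmatrix},
\qquad \ds A:=\Pi+(I-\Pi)E_A .
\]
We have $E_AE_B=E_{AB}$ and $E_A\Pi=\Pi$. It follows that
$\ds A\cdot\ds B=\ds(AB)$, and that all row and column sums of $\ds A$ are $1$.

Suppose that $A\ge0$ has row and column sums at most $1/2$. The $(i,j)$ entry of
$\ds A$ is $(E_A)_{ij}+(1-\sigma_j)/h$, where $\sigma_j$ is the $j$th column sum of
$E_A$. For $j\le d$ this is nonnegative, since $\sigma_j\le1/2$. For $j>d$ it is at
least $1/(2K)-d/(Kh)\ge0$. Hence $P':=\ds(M/L^2)$ is doubly stochastic, and a
satisfying assignment $s$ gives it the doubly stochastic root $\ds(R_s/L)$.

Conversely, let $Q$ be a doubly stochastic root of $P'$. Let $U$ be the space of
vectors whose last $K$ coordinates agree, which has the basis
$e_1,\dots,e_d,\one$. The matrix $P'$ has image in $U$, fixes $\one$, and acts on
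$U/\R\one$ as the invertible matrix $M/L^2$. Its image is therefore all of $U$, and
so $Q$ preserves $U$. Since $Q\one=\one$, it induces on $U/\R\one$ a matrix $A$
with $A^2=M/L^2$. For $j\le d$, the last $K$ entries of $Qe_j$ have a common value
$q_j$, and $q_j\le1/K$ because this column sums to $1$. Thus
$A_{ij}=Q_{ij}-q_j\ge-1/K$. So $LA$ is a root of $M$ with entries at least $-1/2$,
and the formula is satisfiable by Theorem~\ref{th:sat}(ii).
\end{proof}

\section{Divisibility over the Reals}\label{sec:real}
\subsection{Introduction}
A divisible rational matrix need not have a rational root. For instance,
$\frac14\left(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right)$ has two
stochastic roots, and their entries are $(2\pm\sqrt2)/4$. When eigenvalues are
repeated, roots also come in continuous families, and we show that these can encode
systems of polynomial equations. Shitov \cite{Shitov} found the same phenomenon for
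nonnegative matrix factorisation.

We reduce from the problem \textsc{ETR-INV} of Abrahamsen, Adamaszek and Miltzow
\cite{AAM}, which is recalled in the appendix. We use the matrix \eqref{eq:R}
again, with $T$ and $F$ replaced by the nonnegative roots of the $2\times2$
identity. These are $I$ and the matrices
\[
S(x):=\begin{pmatrix}0&1/x\\x&0\end{pmatrix},\qquad x>0.
\]
Indeed, the off-diagonal entries of the square of a $2\times2$ matrix are its own,
multiplied by its trace. A nonnegative root of $I$ is therefore diagonal or has
zero diagonal.

\subsection{Reduction of ETR-INV to Divisibility}
For a positive vector $x\in\R^n$, write $\xi(x):=(x_1,1/x_1,\dots,x_n,1/x_n)$.

\begin{lemma}\label{lem:normal}
An instance of \textsc{ETR-INV} can be converted in polynomial time into a system
$\xi(x)W=\beta$, with $W\in\{1,2,3,4\}^{2n\times r}$ and $\beta\in\mathbb Q^r$,
which has a positive solution if and only if the instance is solvable. Every
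positive solution lies in $[1/2,2]^n$.
\end{lemma}
\begin{proof}
Write each equation $yz=1$ as $y-1/z=0$. For each variable $y$, introduce a new
variable $w$ and the equation
\[
y+1/y+w+1/w=9/2 .
\]
For positive $y$ and $w$ this forces both into $[1/2,2]$, and every $y\in[1/2,2]$
admits such a $w$. All equations are now linear in $\xi$, with coefficients in
$\{-1,0,1,2\}$. The sum of the new equations has every coefficient equal to $1$.
Append this sum to the system, and add it twice to each of the other equations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:real}]
The three problems lie in \er. Each is a system of polynomial equations and
inequalities in the entries of the root, or in the real and imaginary parts of its
operators $K_a$.

For hardness, take the system of Lemma~\ref{lem:normal}. In \eqref{eq:R}, put
$m=2r$, $V=(W,-W)$, $b=(\beta,-\beta)$, and
\[
k_i=8(r+1)+i,\qquad
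u=\Bigl(\frac1{k_1},\frac1{k_1},\dots,\frac1{k_n},\frac1{k_n}\Bigr),\qquad
c_j=\begin{cases}j+1&j\le r,\\8k_n+j&j>r.\end{cases}
\]
Let $D_x=\diag(k_1S(x_1),\dots,k_nS(x_n))$. By Lemma~\ref{lem:square},
$M:=R(D_x)^2$ is rational and independent of $x$. Its diagonal blocks $1$,
$k_i^2I$ and $c_j^2$ are invertible, and no two share an eigenvalue. Since
$uD_x=\xi(x)$, the corner of $R(D_x)$ is
\[
\bigl(\xi(x)W-\beta,\ \beta-\xi(x)W\bigr),
\]
which is nonnegative exactly when $x$ is a solution.

Let $x$ be a positive solution, so that $x\in[1/2,2]^n$. Then $uD_x-u\ge0$, and the
entries of $D_xW$ lie between $k_1/2>4(r+1)$ and $8k_n$. The lower bound makes the
first $r$ columns of $D_xV-VC$ nonnegative, and the upper bound does the same for
the last $r$. So $R(D_x)$ is a nonnegative root of $M$.

Conversely, by Lemmas~\ref{lem:tri} and \ref{lem:square}, a nonnegative root of $M$
equals $R(D)$ for a block diagonal $D$ whose $i$th block is $k_iS(x_i)$ or $k_iI$.
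In the latter case put $x_i=1$. Then $uD=\xi(x)$ in either case, and the corner
shows that $x$ is a solution.

If $M$ has a negative entry, there is thus no solution. We then output the
invertible stochastic matrix $S(1)$, which has determinant $-1$ and hence no real
root; in the CPTP case we output $\emb S(1)$. Otherwise $M$ is the required
instance of \textsc{Nonnegative Divisibility}. The entries of $R(D_x)$ are affine
in $\xi(x)$, so we can compute in polynomial time an integer $L$ that exceeds its
absolute row sums for all $x\in[1/2,2]^n$. By Lemmas~\ref{lem:stoch} and
\ref{lem:cptp}, $\ext(M/L^2)$ and $\emb\ext(M/L^2)$ are equivalent instances of the
other two problems.
\end{proof}

\section{Conclusion}
The square of the matrix \eqref{eq:R} does not record which root $D$ of $D^2$ was
used, while the corner of \eqref{eq:R} imposes linear inequalities on $D$. In
Section~\ref{sec:main}, each block of $D^2$ had two nonnegative roots. The
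inequalities were then clauses, which gave \np-hardness for nonnegative, stochastic
and doubly stochastic matrices and for CPTP maps, and the \np-completeness
statements of Theorem~\ref{th:complete}. In Section~\ref{sec:real}, each block had
a one-parameter family of nonnegative roots. The inequalities then expressed the
existential theory of the reals, which determines the complexity of the three
unrestricted problems.

\section{Appendix}
\subsection{Complexity Toolbox}
\begin{definition}[\textsc{3sat}]\leavevmode
\begin{description}
\item[Instance.] Boolean variables $x_1,\dots,x_n$ and $m\ge1$ clauses, each a set
of one, two or three literals.
\item[Question.] Is there an assignment under which every clause contains a true
literal?
\end{description}
\end{definition}
This problem is \np-complete \cite{Karp}.

The class \er\ consists of the problems that reduce in polynomial time to deciding
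whether a system of polynomial equations and inequalities with integer coefficients
has a real solution. It contains \np.

\begin{definition}[\textsc{ETR-INV}]\leavevmode
\begin{description}
\item[Instance.] Finitely many real variables, and equations among them of the
forms $x=1$, $x+y=z$ and $xy=1$.
\item[Question.] Is there a solution with every variable in $[1/2,2]$?
\end{description}
\end{definition}
This problem is \er-complete \cite{AAM}. We use that result only for
Theorem~\ref{th:real}.

\renewcommand{\refname}{Literature}
\end{document}
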